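\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\lessapprox}
\newcommand{\Pb}{\Psi_{\mathrm{ball}}}
\newcommand{\Po}{\Psi_{\mathrm{out}}}
\newcommand{\Ps}{\Psi_{\mathrm{res}}}
\allowdisplaybreaks
\title{Instance-Optimal Wasserstein Testing under Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the local minimax separation radius of Wasserstein-$p$ goodness-of-fit testing for every null distribution on every compact metric space, up to a polylogarithmic factor in the sample size. The factor depends on neither the space nor the null. The result covers all $p\geq1$ and all privacy levels, and it is new without privacy as well. The radius is governed by a resistance profile, which records the cost of pushing a small mass from one set to another through the null distribution. For densities on $[0,1]^d$ bounded above and below, we obtain explicit rates, including a regime that exists only for $p>2$. In high dimensions we prove a complementary result with no multiplicative loss: testing with $n$ observations at privacy level $\epsilon$ has the accuracy of the empirical measure of order $n^2\epsilon$ points. This gives the exact exponent of the sample complexity of uniformity testing on the Hamming cube.
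\end{abstract}

\section{Introduction}
In goodness-of-fit testing, we are given a distribution $\mu$ and must decide whether a sample comes from $\mu$ or from a distribution far from it. On a metric space, the Wasserstein distance $W_p$ is a natural measure of separation. Lee, Kim and Park \cite{LKP} studied this problem under differential privacy. They showed that, for the hardest null on a given space, covering numbers determine the smallest detectable separation up to logarithmic factors.

The null is known to the statistician, however, and it is rarely the hardest one. The lower bounds of \cite{LKP} for general spaces use nulls supported on separated points, where misplaced mass has to jump across empty space. Under a null with a positive density, the same mass can be relayed in many short steps, which is much cheaper when $p>1$. For example, we show that the non-private $W_4$ separation rate of the uniform distribution on $[0,1]^4$ is $n^{-3/8}$ up to logarithms, whereas the worst-case rate on that space is $n^{-1/8}$. Neither covering numbers nor masses of balls detect this effect. This raises the question of which geometric quantity governs the difficulty of testing a given null.

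\subsection{Our contributions}
Theorem~\ref{thm:main} answers this question with no assumption on the null. The local radius is, up to logarithmic factors, a sum of three terms. They correspond to replacing the null by a random discretization, adding one outlying atom, and moving mass at random among disjoint sets. The last term is expressed through a resistance profile, which for $p=1$ is Gromov's separation distance times the mass moved.

The main difficulty is the upper bound. For $p>1$ the cost of a perturbation is nonlinear in its amplitude, so a weighted sum of $\ell_1$ distances over partitions loses polynomial factors. For $p>2$ the hardest alternatives can also be sparse. We instead start from an arbitrary prior on the alternatives and decompose its random Kantorovich potential according to two parameters, height and sparsity. Each piece can be checked by a private test on a finite domain, and its size is controlled by the resistance profile. The minimax theorem then produces a single test.

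Corollary~\ref{cor:cube} evaluates the formula on the cube. In high dimensions a logarithmic loss in the radius is too large to be informative. Theorem~\ref{thm:high} treats that regime by a separate argument with only an additive error.

\subsection{Related work}
\paragraph{Local and private testing.} Valiant and Valiant \cite{VV} obtained instance-optimal bounds for discrete nulls in total variation. Local rates for smooth densities were developed in \cite{BW,CC}. For private testing on finite domains, see \cite{CDK,ADR}; the optimal worst-case rate is due to Acharya, Sun and Zhang \cite{ASZ}. Our lower bounds use their coupling method, the paired perturbations of Paninski \cite{Pan}, and sparse priors as in \cite{Bar}.

\paragraph{Wasserstein hypothesis testing.} Worst-case bounds appear in \cite{Ba,DLW,LKP}. The closest local result is due to Deng, Li and Wu \cite{DLW}. It concerns $p=1$ without privacy and assumes a doubling null, and its upper and lower bounds differ by logarithms and by a truncation of the null. Feldman et al.\ \cite{FMST} obtained instance-optimal private $W_1$ estimators through random tree embeddings. Bun, Desai and Ferreira Pinto \cite{BDF} showed that Rademacher complexity determines the sample complexity of testing against a class of functions up to a quadratic gap. Theorem~\ref{thm:high} places Wasserstein testing at the square-root end of such a gap. A quadratic relation between worst-case testing and estimation in total variation was found for several classes in \cite{GP}.

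\paragraph{Metric decompositions.} We use two known tools: ball-growing network decompositions (see \cite{LS}) and clustering by exponential shifts \cite{MPX}. Growing regions in a metric given by a dual solution goes back to Leighton and Rao \cite{LR}. Our pointwise condition on potentials resembles the one defining Haj\l asz--Sobolev spaces \cite{Haj}.

\subsection{Notation}
We write $a\lesssim b$ if $a\leq Cb$, and $a\la b$ if $a\leq C(\log n)^{C'}b$. Unless stated otherwise, $C$ depends only on $p$ and the error levels $\alpha,\beta\in(0,1/3]$, and $C'$ depends only on $p$. The notation $a\asymp b$ means $a\lesssim b\lesssim a$. Minimum and maximum are denoted by $\wedge$ and $\vee$, and $\mathrm{clip}_y$ is the projection of $\mathbb R$ onto $[-y,y]$. Balls $\mathbb B(x,y)$ are closed, and $\mathcal P(A)$ is the set of Borel probability measures on $A$.

\subsection{Organization}
Section~\ref{sec:prelim} defines the local radius and the resistance profile. Section~\ref{sec:main} proves the main theorem. Sections~\ref{sec:cube} and~\ref{sec:high} treat the cube and high-dimensional spaces, and Section~\ref{sec:disc} lists open questions. Deferred proofs are in the appendix.

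\section{Preliminaries}\label{sec:prelim}
Throughout, $(\X,\dd)$ is a compact metric space with at least two points, $\mu\in\mathcal P(\X)$ is the null, $p\geq1$, and $c(x,y)=\dd(x,y)^p$.

\subsection{Wasserstein distance}
For finite measures of equal mass, let $T(\nu,\nu')=W_p^p(\nu,\nu')$ be the minimum of $\int c\,d\pi$ over couplings $\pi$. The cost $T$ is jointly convex and does not increase when a common measure is added to both arguments. A \emph{dual pair} is a pair of bounded Borel functions with $u(x)-v(y)\leq c(x,y)$ for all $x,y$; in particular, $u\leq v$. By Kantorovich duality \cite[Theorem 5.10]{Vil}, $T(\nu,\nu')$ is the supremum of $\int u\,d\nu-\int v\,d\nu'$ over dual pairs, and continuous pairs suffice.

\begin{lemma}\label{lem:scale}
Let $0<\theta\leq1$.
\begin{enumerate}
\item[(i)] For finite measures $\nu,\eta,\eta'$ with $\eta(\X)=\eta'(\X)$, the function $G(y)=T(\nu+y\eta,\nu+y\eta')$ is nondecreasing, and $G(\theta)\geq(\theta/2)^pG(1)$.
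\item[(ii)] For $P\in\mathcal P(\X)$ and $\nu=P+\mu$,
\[
T((1-\theta)\mu+\theta P,\mu)\geq T(\nu+\theta P,\nu+\theta\mu)\gtrsim\theta^pT(P,\mu).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The function $G$ is convex and nonnegative with $G(0)=0$, so it is nondecreasing. Replacing $M=\lceil1/\theta\rceil$ copies of $\theta\eta$ by $\theta\eta'$ one at a time, the triangle inequality gives $G(M\theta)\leq M^pG(\theta)$. This proves (i).

The first inequality in (ii) holds because $\nu\geq(1-\theta)\mu$. For the second, by (i) we may take $\theta=1$. We use an absorption argument familiar from random matching (cf.\ \cite{GT}). Put $P_y=(1-y)\mu+yP$ and $w=W_p(P_{1/3},P_{2/3})$. Since $P_{1/3}=(\mu+P_{2/3})/2$, convexity gives
\[
W_p(\mu,P_{1/3})\leq2^{-1/p}W_p(\mu,P_{2/3})\leq2^{-1/p}\big(W_p(\mu,P_{1/3})+w\big).
\]
Thus $W_p(\mu,P_{1/3})\lesssim w$, and symmetrically $W_p(P_{2/3},P)\lesssim w$. Hence $T(P,\mu)\lesssim3w^p=T(\nu+P,\nu+\mu)$.
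\end{proof}

\subsection{Differential privacy and goodness-of-fit testing}
A randomized test on $\X^n$ is $\epsilon$-differentially private ($\epsilon$-DP) if changing one observation multiplies the probability of each output by at most $e^\epsilon$.

\begin{definition}[Local separation radius]
The radius $\rho_{n,\epsilon}(\mu)$ is the infimum of those $\rho>0$ for which some $\epsilon$-DP test based on $n$ i.i.d.\ observations has Type I error at most $\alpha$ under $\mu$, and Type II error at most $\beta$ under every $P\in\mathcal P(\X)$ with $T(P,\mu)\geq\rho$.
\end{definition}
The quantity studied in \cite{LKP} is $\sup_\mu\rho_{n,\epsilon}(\mu)$.

\begin{lemma}\label{lem:lecam}
Let $P$ be random, with $T(P,\mu)\geq\rho$ with probability at least $7/8$. Suppose that $\E P^n$ and $\mu^n$ have total variation distance at most $1/8$, or admit a coupling with expected Hamming distance at most $1/(8\epsilon)$. Then $\rho_{n,\epsilon}(\mu)\geq\rho$.
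\end{lemma}
\begin{proof}
Changing one observation changes the rejection probability by at most $1-e^{-\epsilon}\leq\epsilon$. In either case, the rejection probabilities under the two laws therefore differ by at most $1/8$. A valid test at separation $\rho$ would make them differ by at least $\frac78\cdot\frac23-\frac13=\frac14$.
\end{proof}

\subsection{The resistance profile}
\begin{definition}[Resistance and its profile]
For disjoint nonempty closed sets $A,B$ and $t>0$, let
\[
R(A,B;t)=\inf\big\{T(\mu+t\eta,\mu+t\eta'):\eta\in\mathcal P(A),\ \eta'\in\mathcal P(B)\big\}.
\]
For an integer $k\geq2$ and $m>0$, let
\[
S(k,m,t)=\sup\ \min_{i\leq k}R(A_i,A_{-i};t),\qquad A_{-i}=\textstyle\bigcup_{l\neq i}A_l,
\]
where the supremum is over disjoint closed sets $A_1,\ldots,A_k$ with $\mu(A_i)\geq m$. It is zero if there are no such sets.
\end{definition}
Thus $R$ is the least cost of pushing mass $t$ from $A$ to $B$ when $\mu$ is available as a relay. Kantorovich duality and Sion's minimax theorem on the compact convex set $\mathcal P(A)\times\mathcal P(B)$ give
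\begin{equation}\label{eq:dual}
R(A,B;t)=\sup_{\text{dual pairs}}\Big\{t\big(\inf_Au-\sup_Bv\big)-\int(v-u)\,d\mu\Big\}.
\end{equation}
For example, suppose that $A^+$ contains the $\delta$-neighborhood of $A$ and misses $B$. The pair $(\delta^p\mathbf 1_A,\delta^p\mathbf 1_{A^+})$ then yields
\begin{equation}\label{eq:collar}
R(A,B;t)\geq\delta^p\big(t-\mu(A^+\setminus A)\big).
\end{equation}

\begin{lemma}\label{lem:add}
Let $A_1,\ldots,A_k$ be disjoint closed sets, $\eta_i\in\mathcal P(A_i)$, and let $I,I'$ be disjoint index sets of equal size. If $P=\mu+t\sum_{I}\eta_i-t\sum_{I'}\eta_i$ is nonnegative, then $T(P,\mu)\geq\sum_{i\in I}R(A_i,A_{-i};t)$.
\end{lemma}
\begin{proof}
For $i\in I$, take a dual pair $(u_i,v_i)$, shifted so that $\sup_{A_{-i}}v_i=0$. Passing to positive parts gives a dual pair whose value in \eqref{eq:dual} is no smaller. Then $u=\max_Iu_i$ and $v=\max_Iv_i$ form a dual pair, $v-u\leq\sum_I(v_i-u_i)$, and $u=0$ on $A_l$ for $l\in I'$. Hence
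\[
T(P,\mu)\geq\int u\,dP-\int v\,d\mu\geq\sum_{i\in I}\Big(t\inf_{A_i}u_i-\int(v_i-u_i)\,d\mu\Big).
\]
Now take suprema.
\end{proof}

\section{Local minimax bounds on compact metric spaces}\label{sec:main}
Let $n\geq3$ and $1/n\leq\epsilon\leq1$. Put $\tau=1/(n\epsilon)$ and
\begin{gather*}
r(x)=\min\{y\geq0:\mu(\mathbb B(x,y))\geq1/(2n^2)\},\\
V(k,m)=\frac{m\sqrt k}{n}+\frac{1+\sqrt{nm}}{n^2\epsilon},\qquad
t(k,j,m)=m\wedge\sqrt{\frac mn}\wedge\sqrt{\frac{V(k,m)}{j}}.
\end{gather*}
A mass of order $t(k,j,m)$ can be added to or removed from each of $j$ sets, hidden among $k$ sets of mass $m$, without being detected. Define $\Psi=\Pb+\Po+\Ps$, where
\begin{gather*}
\Pb=\int r^p\,d\mu,\qquad \Po=\max_{x\in\X}T\big((1-\tau)\mu+\tau\delta_x,\mu\big),\\
\Ps=\sup_{k\geq2,\ 1\leq j\leq k,\ m>0}\ j\,S\big(k,m,t(k,j,m)\big).
\end{gather*}
Here $j$ and $k$ are integers. Note that $\Psi\geq\Po>0$.

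\begin{theorem}\label{thm:main}
For every compact metric space $\X$, every $\mu\in\mathcal P(\X)$ and every $p\geq1$,
\[
C^{-1}\Psi\leq\rho_{n,\epsilon}(\mu)\leq C(\log n)^{C'}\Psi,
\]
where $C$ depends only on $p,\alpha,\beta$, and $C'$ depends only on $p$.
\end{theorem}

We make three remarks. First, the bounds for $\epsilon=1$ also hold for $\epsilon>1$ and for non-private testing, because Lemma~\ref{lem:lecam} with $\epsilon=1$ applies to every test. At $\epsilon=1/n$ the radius already has the trivial order $\mathrm{diam}^p(\X)$. All privacy levels are therefore covered.

Second, for $p\leq2$, Lemma~\ref{lem:scale}(i) allows us to take $j=k$ at the price of a constant. For $p=1$ we have $R(A,B;t)=t\,\dd(A,B)$, so
\[
\Psi\asymp\int r\,d\mu+\frac{\mathrm{diam}(\X)}{n\epsilon}+\sup_{k,m}\ k\,t(k,k,m)\,\mathrm{Sep}(k,m).
\]
Here $\mathrm{Sep}(k,m)$ is Gromov's separation distance \cite{Gro}, the supremum of the least pairwise distance among $k$ sets of mass at least $m$.

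Third, some logarithmic factor is necessary. For $p=\epsilon=1$, the last display gives $\Psi\lesssim n^{-1/2}$ for every null on $[0,1]^4$. The worst-case radius there is at least of order $n^{-1/2}\log^{1/4}n$ by \cite[Corollary 2]{LKP}.

Both halves of the proof use the bound
\begin{equation}\label{eq:rmax}
\tau\max_x r(x)^p\leq2\Po,
\end{equation}
which holds because the open ball of radius $r(x)$ about $x$ has mass at most $1/(2n^2)\leq\tau/2$.

\subsection{Upper bound}
We use three results proved in the appendix. Call a pair $(f,s)$ of continuous functions \emph{admissible} if $s\geq0$ and
\[
|f(x)-f(y)|\leq c(x,y)+s(x)\qquad\text{for all }x,y\in\X.
\]
Every distant alternative is witnessed by such a pair.

\begin{lemma}\label{lem:witness}
There is a constant $C_p$ such that, if $M\geq1$ and $T(P,\mu)\geq C_pM^p\Psi$, then some admissible pair satisfies
\[
\int f\,d(P-\mu)\geq M\Psi,\qquad\int s\,d(P+\mu)\leq\Psi,\qquad\|f\|_\infty\leq4\Psi/\tau,
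\]
and $\int_Q|f|\,d\mu\lesssim\Psi\sqrt{n\mu(Q)}$ for every Borel set $Q$.
\end{lemma}

The next result is the main step. A \emph{family} is a collection of at most $2n^2$ disjoint Borel sets.

\begin{proposition}\label{prop:decomp}
There is a finite algebra $\mathfrak A$ of Borel sets, depending only on $(\X,\mu,p,n,\epsilon)$, with the following property. Let $(f,s)$ be a random admissible pair taking finitely many values, with $\int s\,d\mu\leq\Psi$ and $\|f\|_\infty\leq4\Psi/\tau$. Then there are $\la1$ nonrandom families $\Q\subset\mathfrak A$, random coefficients $(\xi_Q)_{Q\in\Q}$ for each family, and a random variable $\zeta\geq0$ with $\E\zeta\la\Psi$, such that
\begin{equation}\label{eq:decomp}
\Big|f-\sum_{\Q}\sum_{Q\in\Q}\xi_Q\mathbf 1_Q\Big|\la s+r^p+\zeta\quad\text{on }\X.
\end{equation}
Each family has nonrandom parameters $k\in\mathbb N$, $m,H>0$ and $\lambda\geq1$ satisfying:
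\begin{enumerate}
\item[(i)] $|\Q|\la k$, and $\mu(Q)\leq2m$ for $Q\in\Q$;
\item[(ii)] $|\xi_Q|\la H\wedge(\Psi/\tau)$ and $\E|\xi_Q|\la(H/\lambda)\wedge\inf_{x\in Q}\E|f(x)|$;
\item[(iii)] if $k\geq3$, then $mH\la S(k,m,m)$, and $tH\leq2S(\lceil k/2\rceil,m/2,t)+8\lambda\Psi/k$ for all $0<t\leq m$.
\end{enumerate}
\end{proposition}

For a family of $k$ sets whose largest $\mu$-mass is $m$, we say that $P$ is \emph{$K$-balanced} on the family if the vector $h=(P(Q)-\mu(Q))_Q$ can be written as $h'+h''$ with
\begin{equation}\label{eq:bal}
\begin{gathered}
\|h''\|_1\leq K\tau,\qquad\|h'\|_1\leq K(km+\tau),\\
\|h'\|_2^2\leq KV(k,m),\qquad\|h'\|_\infty\leq K\big(\sqrt{m/n}+1/n\big).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:finite}
Let $J\la1$, and let $n$ exceed a sufficiently large constant. There is $K\la1$ such that every list of at most $J$ families admits an $\epsilon$-DP test with the following guarantees. Its Type I error is at most $\alpha$, and it rejects with probability at least $1-\beta/2$ unless $P$ is $K$-balanced on every family of the list.
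\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For bounded $n$, Lemma~\ref{lem:scale}(ii) and convexity give $\Po\gtrsim\max_xT(\delta_x,\mu)=\max_PT(P,\mu)$, and there is nothing to prove. Assume that $n$ is large. Call $P$ \emph{far} if $T(P,\mu)\geq C_pM^p\Psi$, where $M$ will be chosen below.

Fix a finitely supported prior on far alternatives. Attach to each of them a pair from Lemma~\ref{lem:witness}, and apply Proposition~\ref{prop:decomp}. Form a list consisting of
\begin{itemize}
\item the families with $k\geq3$;
\item the singleton $\{Q\}$ for each member $Q$ of a family with $k\leq2$;
\item the singletons $\{G_l\}$, where $G_l=\{r^p>2^l\Psi\}$ and $0\leq l\leq\log_2(2/\tau)$.
\end{itemize}
Its length is at most some $J\la1$ that does not depend on the prior or on $M$. Let $\Omega$ be the event, under the prior, that $P$ is $K$-balanced on the whole list. We claim that
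\begin{equation}\label{eq:claim}
\E\Big[\mathbf 1_\Omega\int f\,d(P-\mu)\Big]\la\Psi,
\end{equation}
uniformly in the prior and in $M$. We bound the terms arising from \eqref{eq:decomp} in turn, always on $\Omega$.

\emph{The remainder.} By \eqref{eq:rmax}, $r^p\leq\Psi+\sum_l2^l\Psi\mathbf 1_{G_l}$. By \eqref{eq:bal}, $P(G_l)\la\mu(G_l)+\tau$. Thus $\int r^p\,dP\la\Psi$, and $\int(s+r^p+\zeta)\,d(P+\mu)$ contributes $\la\Psi$ to \eqref{eq:claim}.

\emph{Families with $k\leq2$.} Here $|P(Q)-\mu(Q)|\la\sqrt{\mu(Q)/n}+\tau$. By (ii) and Lemma~\ref{lem:witness}, we have $\tau|\xi_Q|\la\Psi$ and $\sqrt{\mu(Q)/n}\,\E|\xi_Q|\la\Psi$.

\emph{Families with $k\geq3$.} By (i), the bounds \eqref{eq:bal} hold for the parameters $k,m$ of the proposition, up to polylogarithmic factors. By (ii), $|\langle\xi,h''\rangle|\la\Psi$. Put $j=\lceil k/\lambda\rceil$, $t=t(k,j,m)$ and $V=V(k,m)$. Since $t\leq2t(\lceil k/2\rceil,\lceil j/2\rceil,m/2)$, property (iii) and Lemma~\ref{lem:scale}(i) give
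\begin{equation}\label{eq:key}
tHk/\lambda\leq2jS(\lceil k/2\rceil,m/2,t)+8\Psi\lesssim\Psi.
\end{equation}
To bound $\langle\xi,h'\rangle$, we distinguish three cases.
\begin{enumerate}
\item Suppose that $t=\sqrt{m/n}$, which forces $m\geq1/n$, or that $j=1$ and $t=\sqrt V$. Then $\|h'\|_\infty\la t$. The contribution is $\la t\,\E\|\xi\|_1\la tHk/\lambda$.
\item Suppose that $j\geq2$ and $t=\sqrt{V/j}$. Then $j\leq2k/\lambda$, $\|h'\|_2\la t\sqrt j$ and $\E\|\xi\|_2^2\la H^2k/\lambda$. By Cauchy--Schwarz, the contribution is $\la tHk/\lambda$.
\item Suppose that $t=m$. Entries with $|h'_Q|\leq m$ are handled as in the first case. Put $j_*=k\wedge\lfloor V/m^2\rfloor\geq1$, so that $t(k,j_*,m)=m$. The other entries have total size $\la((V/m)\wedge km)+\tau\leq2j_*m+\tau$. By (ii) and (iii), they contribute $\la j_*S(k,m,m)+\Psi\leq2\Psi$.
\end{enumerate}
Together with \eqref{eq:key}, this proves \eqref{eq:claim}. Since $\int f\,d(P-\mu)\geq M\Psi$, we can fix $M\la1$ so that $\Omega$ has probability at most $\beta/2$ for every such prior.

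Finally, consider the game in which one player picks a far $P$ and the other picks a list of at most $J$ families with members in $\mathfrak A\cup\{G_l\}_l$. The payoff is the indicator that $P$ is $K$-balanced on the list. There are finitely many lists, hence finitely many distinct payoff vectors. By von Neumann's minimax theorem, there is a random list on which every far $P$ is balanced with probability at most $\beta/2$. Draw this list independently of the data and run the test of Proposition~\ref{prop:finite}. The resulting test is $\epsilon$-DP and has errors at most $\alpha$ and $\beta$ at separation $C_pM^p\Psi\la\Psi$.
\end{proof}

\subsection{Lower bound}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:lecam} to each term.

\emph{Outliers.} For $P=(1-\tau/8)\mu+(\tau/8)\delta_x$, the coordinatewise coupling has expected Hamming distance at most $1/(8\epsilon)$. Lemma~\ref{lem:scale}(ii) gives $\rho_{n,\epsilon}(\mu)\gtrsim\Po$.

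\emph{Random discretization.} We may assume that $\Pb\geq64\Po$. Let $\hat\mu$ be the empirical measure of $n^2$ independent points $Z_i\sim\mu$, and let $P=(\mu+\hat\mu)/2$. A sample from $\E P^n$ uses some index $i$ twice with probability at most $1/8$. Conditionally on no repetition, its law is $\mu^n$. In any coupling of $\hat\mu$ and $\mu$, at least half of the $i$th atom travels distance $r(Z_i)$ or more. Hence $T(P,\mu)\gtrsim Y:=n^{-2}\sum_ir(Z_i)^p$. We have $\E Y=\Pb$, and $\mathrm{Var}(Y)\leq2\Po\Pb$ by \eqref{eq:rmax}. So $Y\geq\Pb/2$ with probability at least $7/8$.

\emph{Resistance.} Fix $k,j,m$ and disjoint closed sets $A_1,\ldots,A_k$ of mass at least $m$. Put $\eta_i=\mu(\cdot\mid A_i)$, $j'=j\wedge\lfloor k/2\rfloor\geq j/3$ and $t=\kappa\,t(k,j,m)$, where $\kappa\leq1/2$ is a small constant. For a set $I\subset\{1,\ldots,\lfloor k/2\rfloor\}$ of size $j'$ and independent uniform signs $\sigma_l$, let
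\[
P=\mu+t\sum_{l\in I}\sigma_l(\eta_{2l-1}-\eta_{2l}).
\]
This is a probability measure because $t\leq m/2$. By Lemmas~\ref{lem:add} and~\ref{lem:scale}(i),
\[
T(P,\mu)\gtrsim j\min_iR\big(A_i,A_{-i};t(k,j,m)\big).
\]
It remains to choose $I$ so that $P$ is undetectable.

Suppose that the first summand of $V(k,m)$ is the larger, so $jt^2\leq2\kappa^2m\sqrt k/n$. Take $j'$ disjoint groups of $g\geq k/(6j)$ indices each, and form $I$ by picking one index uniformly from each group. We have $\|d(\eta_{2l-1}-\eta_{2l})/d\mu\|_{L^2(\mu)}^2\leq2/m$ and $nt^2/m\leq\kappa^2$. With $P'$ an independent copy of $P$,
\begin{align*}
1+\chi^2(\E P^n\,\|\,\mu^n)&\leq\E\exp\Big(n\Big\langle\frac{dP}{d\mu}-1,\frac{dP'}{d\mu}-1\Big\rangle_{L^2(\mu)}\Big)\\
&\leq\Big(1+\frac{\cosh(2nt^2/m)-1}{g}\Big)^{j'}\leq\exp\Big(\frac{Cj^2n^2t^4}{km^2}\Big)\leq e^{4C\kappa^4}.
\end{align*}
For small $\kappa$, the total variation distance is at most $1/8$.

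Otherwise $jt^2\leq2\kappa^2(1+\sqrt{nm})/(n^2\epsilon)$, and we fix $I$. Generate a sample from $\E P^n$ sequentially, coupling the conditional law of each observation maximally with $\mu$. The coupled sample has law $\mu^n$. At each step, the probability of a mismatch is $t\sum_{l\in I}\E|\E[\sigma_l\mid\text{past}]|$. The $l$th expectation equals the total variation distance between the laws of the past given $\sigma_l=1$ and given $\sigma_l=-1$. Flipping one sign changes $P$ by $2t$ in total variation and by $O(t^2/m)$ in Kullback--Leibler divergence. By convexity and Pinsker's inequality, that expectation is $\lesssim(nt)\wedge(t\sqrt{n/m})$. The expected Hamming distance is therefore
\[
\lesssim\frac{n^2jt^2}{1+\sqrt{nm}}\leq\frac{2\kappa^2}{\epsilon},
\]
which suffices for small $\kappa$. Taking suprema gives $\rho_{n,\epsilon}(\mu)\gtrsim\Ps$.
\end{proof}

\section{$W_p$-testing on $([0,1]^d,\ell_1)$}\label{sec:cube}
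We now evaluate Theorem~\ref{thm:main} for nulls comparable to Lebesgue measure. The alternatives remain unrestricted.

\begin{corollary}\label{cor:cube}
Suppose that $\mu$ has a density on $[0,1]^d$ with values in $[1/C_0,C_0]$. For $n\geq3$ and $1/n\leq\epsilon\leq1$, put
\[
w_{n,\epsilon}=n^{-\frac12}\ \vee\ n^{-\frac1d-\frac1{2p}}\ \vee\ (n^2\epsilon)^{-\frac1d}\ \vee\ (n\epsilon)^{-\left(1\wedge\left(\frac1p+\frac1d\right)\right)}.
\]
Then $w_{n,\epsilon}\lesssim\rho_{n,\epsilon}(\mu)^{1/p}\la w_{n,\epsilon}$, with constants that also depend on $d$ and $C_0$.
\end{corollary}
The proof is in Appendix~\ref{app:cube}. Without privacy, the second term is strictly dominant exactly when $2p/(p-1)<d<2p$, which requires $p>2$. The hardest alternatives then perturb about $\sqrt n$ out of $n$ small cubes. In particular, the sparsity parameter $j$ cannot be dropped from Theorem~\ref{thm:main}.

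\section{$W_p$-testing in high dimensions}\label{sec:high}
When the sample complexity is exponential in the dimension, even a constant factor in the radius changes its exponent. The next theorem loses no such factor. Let $\mathcal E_N=\E\,T(\hat\mu_N,\mu)$, where $\hat\mu_N$ is the empirical measure of $Z=(Z_1,\ldots,Z_N)\sim\mu^N$.

\begin{theorem}\label{thm:high}
Suppose that $\mathrm{diam}(\X)\leq1$, and let $\epsilon,\delta\in(0,1]$. There is $\kappa>0$, depending only on $\delta,\alpha,\beta$, such that:
\begin{enumerate}
\item[(i)] if $N\leq\kappa n^2\epsilon$ and $n\epsilon\geq1/\kappa$, then $\rho_{n,\epsilon}(\mu)\leq\mathcal E_N+\delta$;
\item[(ii)] if $N\geq4n^2\epsilon$, then $\rho_{n,\epsilon}(\mu)\geq\mathcal E_N-2/\sqrt N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For each $Z$, choose a Markov kernel $x\mapsto i\in\{1,\ldots,N\}$ such that, for $x\sim\mu$, the index $i$ is uniform and $c(x,Z_i)$ has mean at most $T(\hat\mu_N,\mu)+\delta/2$. By compactness, the choice can be made piecewise constant in $Z$. Encode $x$ by $i$ together with a Bernoulli variable of mean $c(x,Z_i)$. Let $\Delta_Z\leq2$ be the $\ell_1$ distance between the laws of this code under $P$ and under $\mu$.

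Transporting $P$ by the kernel costs at most $T(\hat\mu_N,\mu)+\delta/2+\Delta_Z/2$. Redirecting mass at most $\Delta_Z/2$ makes the index uniform. Since $\E\hat\mu_N=\mu$, convexity gives
\[
T(P,\mu)\leq\E\,T(P,\hat\mu_N)\leq\mathcal E_N+\delta/2+\E\Delta_Z.
\]
So if $T(P,\mu)\geq\mathcal E_N+\delta$, then $\Delta_Z\geq\delta/4$ with probability at least $\delta/8$.

Split the data into $J=\lceil8\delta^{-1}\log(2/\beta)\rceil$ batches of size $n'=\lfloor n/J\rfloor$, and encode each batch with a fresh $Z$. By \cite{ASZ} (see also \cite[Proposition 4]{LKP}), there is an $\epsilon$-DP goodness-of-fit test on $2N$ symbols with both errors at most $e_0=(\alpha\wedge\beta)/(2J)$ at $\ell_1$ separation
\[
C\log(1/e_0)\max\Big\{\frac{N^{1/4}}{\sqrt{n'}},\frac{N^{1/2}}{n'\sqrt\epsilon},\frac{N^{1/4}}{n'^{3/4}\sqrt\epsilon},\frac1{n'\epsilon}\Big\}.
\]
This is $O(J\kappa^{1/4}\log(1/e_0))$, hence at most $\delta/4$ for small $\kappa$. Reject if any batch rejects. The Type I error is at most $\alpha$, and the Type II error is at most $(1-\delta/8)^J+e_0\leq\beta$.

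(ii) Take $P=\hat\mu_N$. Replacing repeated draws of an index by fresh points couples $\E P^n$ with $\mu^n$ at expected Hamming distance at most $n^2/(2N)\leq1/(8\epsilon)$. The Efron--Stein inequality gives $\mathrm{Var}\,T(\hat\mu_N,\mu)\leq1/(2N)$. Now apply Chebyshev's inequality and Lemma~\ref{lem:lecam}.
\end{proof}

\begin{corollary}
Let $\mu$ be uniform on $\{0,1\}^d$ with the normalized Hamming metric, and fix $\rho\in(0,1/2)$. Let $h_2$ denote binary entropy. Uniformly in $\epsilon\in(0,1]$, the sample complexity of $\epsilon$-DP testing of $\mu$ at $W_1$ separation $\rho$ is
\[
2^{o(d)}\Big(\frac{2^{d(1-h_2(\rho))/2}}{\sqrt\epsilon}+\frac1\epsilon\Big).
\]
\end{corollary}
\begin{proof}
Fix $y\in(0,1/2)$ and let $N=\lfloor2^{d(1-h_2(y))}\rfloor$. For $y'<y$, any $N$ balls of radius $y'$ have total mass $o(1)$. For $y<y'<1/2$, spread each atom of $\hat\mu_N$ uniformly over its ball of radius $y'$. At each point, the resulting density has mean one and variance at most $1/(N\mu(\mathbb B(0,y')))=o(1)$. Hence $\mathcal E_N\to y$. Apply Theorem~\ref{thm:high} with $y$ on either side of $\rho$. The condition $n\epsilon\geq1/8$ is necessary by Lemma~\ref{lem:lecam} with $P=\delta_0$.
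\end{proof}

\section{Discussion}\label{sec:disc}
Several questions remain. First, the power of the logarithm in Theorem~\ref{thm:main} is large, and we have not tried to reduce it. We do not obtain the constant-factor characterization asked for in \cite{LKP}, which would have to account for the accumulation of different scales. Second, the random list in our test comes from the minimax theorem. Can it be sampled in polynomial time when $\X$ is finite? Finally, both of our tests use the null to choose their partitions, so two-sample analogues will need further ideas.

\appendix
\section{Proofs of the main results}
\subsection{Proof of Lemma~\ref{lem:witness}}
Let $\nu=P+\mu$. For large $C_p$, Lemma~\ref{lem:scale}(ii) with $\theta=1/M$ and duality give a continuous dual pair with
\[
\frac1M\Big(\int u\,dP-\int v\,d\mu\Big)-\int(v-u)\,d\nu\geq2^{p-1}\Psi.
\]
Set $g(y)=\max_z\{u(z)-2^{p-1}c(z,y)\}$. Since $c(z,x)\leq2^{p-1}(c(z,y)+c(y,x))$, we have
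\[
u(x)-2^{p-1}c(x,y)\leq g(y)\leq v(x)+2^{p-1}c(x,y)\qquad\text{for all }x,y.
\]
In particular, $u\leq g\leq v$. Hence $(f,s)=2^{1-p}(g,v-u)$ is admissible, and $\int f\,d(P-\mu)\geq M(\Psi+\int s\,d\nu)$. Multiplying the pair by $\Psi/(\Psi+\int s\,d\nu)\leq1$ gives the first two claims. Subtract from $f$ a median under $\mu$.

Integrate the admissibility inequality against an optimal coupling of $\mu$ and $(1-\tau)\mu+\tau\delta_x$. This gives $\tau|f(x)-\int f\,d\mu|\leq\Po+\int s\,d\mu\leq2\Psi$. Thus $\|f\|_\infty\leq4\Psi/\tau\leq4n\Psi$.

Next, let $1/n\leq m\leq1/4$ and $t=t(2,1,m)=\sqrt{m/n}\leq1/4$. The set $B=\{f\leq0,\ s\leq4\Psi\}$ has mass at least $1/4$. Suppose that $A=\{f\geq4\Psi/t\}$ has mass at least $m$. Then \eqref{eq:dual} with the dual pair $(f,f+s)$ gives
\[
S(2,m,t)\geq4\Psi-4\Psi t-\Psi\geq2\Psi,
\]
a contradiction. The same argument applies to $-f$. Therefore $\mu(|f|\geq y)\leq64n\Psi^2/y^2$ for $8\sqrt n\,\Psi\leq y\leq4n\Psi$. This bound is trivial for all other $y>0$. Integrating $\mu(Q)\wedge(64n\Psi^2/y^2)$ over $y$ proves the last claim.\qed

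\subsection{Proof of Proposition~\ref{prop:decomp}}
Put $N=2n^2$ and $L=1+\lceil\log_2N\rceil$. We first record the two clustering tools of \cite{LS,MPX} in the form needed here.

\begin{lemma}\label{lem:cluster}
Let $D$ be a pseudometric on at most $N$ points, and let $\Delta,\theta>0$.
\begin{enumerate}
\item[(a)] The points can be partitioned into clusters of diameter at most $2L\Delta$, colored with at most $L$ colors, so that distinct clusters of one color are at distance greater than $\Delta$.
\item[(b)] Let $E_z$ be independent standard exponential variables, and group the points $x$ by the maximizer $z$ of $E_z-\theta D(x,z)$. Each class has diameter at most $2\max_zE_z/\theta$. A fixed set of diameter at most $\Delta$ meets at most $e^{2\theta\Delta}$ classes in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Among the remaining points, grow a ball in steps of $\Delta$ until the next step at most doubles its cardinality. This takes fewer than $L$ steps. Make the ball a cluster, set the next shell aside, and repeat. The clusters so obtained get one color and contain at least half of the points. Recurse on the points set aside.

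(b) If $z$ wins at $x$, then $\theta D(x,z)\leq E_z$. Now fix a point $x_0$ of the given set. If $z$ wins somewhere in the set, it would win at $x_0$ after adding $2\theta\Delta$ to $E_z$. Conditionally on the other variables, this event is at most $e^{2\theta\Delta}$ times as likely as winning at $x_0$. Sum over $z$.
\end{proof}

\paragraph{1. Blocks.} Put
\[
\ell_a=(30L)^a\Psi^{1/p},\qquad H_a=(3\ell_{a+1})^p,\qquad\tilde r=r+\ell_0,\qquad\X_a=\{\tilde r\leq\ell_{a-1}\}.
\]
Let $a_*\leq L$ be the least integer $a\geq2$ with $\ell_a^p\geq4n\Psi$. Then $\|f\|_\infty\leq H_{a_*}\la n\Psi$.

The function $\tilde r$ is positive and $1$-Lipschitz. Choose points successively, each minimizing $\tilde r$ among the points $x$ with $\dd(x,z)\geq3\tilde r(x)$ for all earlier choices $z$. The values of $\tilde r$ do not decrease along this sequence, so the balls $\mathbb B(z,\tilde r(z))$ are disjoint. Each has mass at least $1/N$. The process therefore ends with a set $Z$ of at most $N$ points, and a Borel nearest-point map $q:\X\to Z$ satisfies $\dd(x,q(x))\leq3\tilde r(x)$.

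We build nested partitions of $Z$, starting with singletons at level $0$, whose level-$a$ cells have diameter at most $\ell_a$. Given level $a-1$, pick one point from each cell, apply Lemma~\ref{lem:cluster}(a) with $\Delta=14\ell_{a-1}$, and merge cells accordingly. The new diameters are at most $(28L+2)\ell_{a-1}\leq\ell_a$. New cells of one color are more than $12\ell_{a-1}$ apart.

For $1\leq a\leq a_*$, a \emph{level-$a$ block} is a nonempty intersection of $\X_a$ with the preimage under $q$ of a level-$a$ cell. There are at most $N$ such blocks, and they partition $\X_a$. They have diameter at most $2\ell_a$, and blocks of one color are more than $6\ell_{a-1}$ apart. For $a<a_*$, each block $U$ lies in a block $U^+$ of the next level. Let $\mathfrak A$ be the algebra generated by all blocks. It does not depend on $(f,s)$.

Put $e(x)=\E|f(x)|$, and let $z(U)$ minimize $e$ on the closure of $U$. Then $e(z(U^+))\leq e(z(U))$. For a level-$a$ block $U$ with $a<a_*$,
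\begin{equation}\label{eq:near}
\dd(x,U)\leq2\ell_{a-1}\quad\Longrightarrow\quad c(x,z(U))\vee c(x,z(U^+))\leq H_a.
\end{equation}

\paragraph{2. Clusters and the proof of (iii).} For $0\leq b\leq2L$, define
\[
D_b(x,y)=\min\big\{\|Y\|_{L^\infty}+2^b\,\E|Y'|:\ Y+Y'=f(x)-f(y)\big\},
\]
where $Y,Y'$ range over random variables on the finite probability space of $(f,s)$. These are continuous pseudometrics, nondecreasing in $b$. They satisfy
\begin{gather}
D_b(x,y)\leq c(x,y)+2^b\,\E s(x),\label{eq:D1}\\
D_b(x,y)\leq\Delta\quad\Longrightarrow\quad\E\big(|f(x)-f(y)|-\Delta\big)_+\leq2^{-b}\Delta.\label{eq:D2}
\end{gather}

Fix $1\leq a<a_*$ and $b$, and put $H=H_a$ and $\lambda=2^b$. Within each color of level-$a$ blocks, apply Lemma~\ref{lem:cluster}(a) with $\Delta=8H$ to the pseudometric
\begin{equation}\label{eq:pm}
(U,W)\mapsto D_b(z(U),z(W))\vee D_b(z(U^+),z(W^+)).
\end{equation}
Regard each resulting cluster as a subset of $\X$. Its closed $\dd$-neighborhoods of radii $(1+i/(4L))\ell_{a-1}$, for $0\leq i\leq4L$, have masses in $[1/N,1]$. Since $(5/4)^{4L}>N$, two consecutive ones $A\subset A^+$ satisfy $\mu(A^+)\leq\frac54\mu(A)$.

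Sort the clusters into \emph{groups} according to their two colors and the integer power $m$ of two with $m\leq\mu(A)<2m$. Over all $(a,b)$, there are $O(L^5)$ groups. Each group will give one family, with parameters $m,H,\lambda$ and with $k$ equal to its number of clusters.

Consider a group with $k\geq3$ and sets $A_i\subset A_i^+$. The sets $A_i^+$ are disjoint, and $\mu(A_i^+\setminus A_i)\leq m/2$. By \eqref{eq:collar}, $S(k,m,m)\geq(\ell_{a-1}/(4L))^pm/2$. This is the first part of (iii).

For the second part, we may assume that $tH>8\lambda\Psi/k$. Put $w=\lambda\E s$, so that $\int w\,d\mu\leq\lambda\Psi$, and let $A_i'=A_i\cap\{w\leq H\}$. By \eqref{eq:near} and \eqref{eq:D1}, each point of $A_i'$ is within $D_b$-distance $2H$ of both $z(U)$ and $z(U^+)$, for some block $U$ of the $i$th cluster. Thus the sets $A_i'$ are at mutual $D_b$-distance at least $4H$. Define
\[
v_i=\big(2H-D_b(\cdot,A_i')\big)_+,\qquad u_i=(v_i-w)_+,
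\]
with $v_i=0$ if $A_i'$ is empty. By \eqref{eq:D1}, $(u_i,v_i)$ is a dual pair. We have $u_i\geq H$ on $A_i'$, $v_i=0$ on $A_l'$ for $l\neq i$, and $v_i-u_i\leq w\mathbf 1_{\{v_i>0\}}$.

The sets $\{v_i>0\}$ are disjoint, as are the sets $A_i$. By Markov's inequality, at least $k/2$ indices satisfy both
\[
\int_{\{v_i>0\}}w\,d\mu\leq4\lambda\Psi/k\qquad\text{and}\qquad\int_{A_i}w\,d\mu\leq4\lambda\Psi/k.
\]
Recall that $4\lambda\Psi/k<tH/2$. For these indices, $\mu(A_i\setminus A_i')\leq t/2\leq m/2$, and $(u_i,v_i)$ has value at least $tH/2$ in \eqref{eq:dual}. Hence $S(\lceil k/2\rceil,m/2,t)\geq tH/2$, which proves (iii).

\paragraph{3. Families and the proof of (i).} Independently for each $1\leq a<a_*$ and $0\leq b\leq2L$, partition all the level-$a$ blocks by Lemma~\ref{lem:cluster}(b). Use the pseudometric $D_b(z(U),z(W))$ and $\theta^{-1}=16L(2L+1)H_a$. Let $\mathcal B_{a,b}$ be the common refinement of the partitions with indices $(a,0),\ldots,(a,b)$, and let $\mathcal B_{a_*,b}$ be trivial. Define $\mathcal G_{a,b}$ by putting $U,W$ in one class when they share a class of $\mathcal B_{a,b}$ and $U^+,W^+$ share a class of $\mathcal B_{a+1,b}$. These partitions become finer as $b$ increases.

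The family $\Q$ of a group with indices $(a,b)$ consists of the nonempty intersections of its clusters with the classes of $\mathcal G_{a,b}$. A cluster has diameter at most $16LH_a$ in \eqref{eq:pm}. By independence, the expected number of classes that it meets is at most $(e^{2/(2L+1)})^{2(2L+1)}=e^4$. So $\E|\Q|\leq e^4k$, where this expectation is over the partitions.

By Markov's inequality and a union bound, we can fix a realization in which $|\Q|\lesssim L^5k$ for every group and all exponential variables are $O(L)$. This proves (i). Moreover, for some $K_0\lesssim L^3$, the points $z(U)$ from any one class of $\mathcal B_{a,b}$, $a<a_*$, form a set of $D_b$-diameter at most $K_0H_a$.

\paragraph{4. Decomposition by height.} Let $U$ be a level-$a$ block with $a<a_*$. For $0\leq b\leq2L$, put $f_{a,b}(U)=f(z(W))$, where $W$ is a fixed minimizer of $e(z(W))$ in the $\mathcal B_{a,b}$-class of $U$. Put $f_{a,2L+1}(U)=f(z(U))$. With $\sigma_a(y)=y-\mathrm{clip}_{K_0H_a}(y)$, define
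\[
g_a(U)=f_{a,0}(U)+\sum_{b=0}^{2L}\sigma_a\big(f_{a,b+1}(U)-f_{a,b}(U)\big),\qquad g_{a_*}=0.
\]
Without the thresholding, the sum would telescope to $f(z(U))$. Also, every point at which $f$ is evaluated has $e\leq e(z(U))$. Therefore, for all $a\leq a_*$,
\begin{equation}\label{eq:g1}
|g_a(U)-f(z(U))|\la H_a,\qquad|g_a(U)|\la\Psi/\tau,\qquad\E|g_a(U)|\la e(z(U)).
\end{equation}
By \eqref{eq:D2}, the $b$th summand has mean absolute value at most $2^{-b}K_0H_a$. If $U,W$ share a class of $\mathcal B_{a,b}$, their initial terms and their summands of index less than $b$ coincide. In that case,
\begin{equation}\label{eq:g2}
\E|g_a(U)-g_a(W)|\leq4K_02^{-b}H_a.
\end{equation}

For $x\in U$, admissibility, \eqref{eq:near} and \eqref{eq:g1} give $|g_a(U)-g_{a+1}(U^+)|\leq K_1H_a+2s(x)$, for some nonrandom $K_1\la1$. Define
\[
F_a(U)=\mathrm{clip}_{K_1H_a}\big(g_a(U)-g_{a+1}(U^+)\big),
\]
and view $F_a$ as a function on $\X$ that vanishes off $\X_a$. The clipping changes its value at $x$ by at most $2s(x)$. We claim that
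\begin{equation}\label{eq:tel}
\Big|f-\sum_{1\leq a<a_*}F_a\Big|\la s+\tilde r^p.
\end{equation}
Suppose that $x\in\X_{a_*-1}$. Let $a$ be the first level with $x\in\X_a$, and let $U$ be its block at that level. Up to the clipping errors, the sum telescopes to $g_a(U)$. We have $|f(x)-g_a(U)|\la H_a+s(x)$, and $H_a\la\tilde r(x)^p$ because $\tilde r(x)\geq\ell_{a-2}$. If $x\notin\X_{a_*-1}$, the sum vanishes and $|f(x)|\leq H_{a_*}\la\tilde r(x)^p$. This proves \eqref{eq:tel}.

\paragraph{5. Decomposition by sparsity and the proof of (ii).} Put $F_{a,b}(U)=F_a(W)$, where $W$ is a fixed minimizer of $e(z(W))$ in the $\mathcal G_{a,b}$-class of $U$. Put $F_{a,-1}=0$. The difference $F_{a,b}-F_{a,b-1}$ is constant on each set $Q$ in a family with indices $(a,b)$. Let $\xi_Q$ be its value.

The clipping and \eqref{eq:g1} give $|\xi_Q|\la H_a\wedge(\Psi/\tau)$. The last bound in \eqref{eq:g1} and the choice of minimizers give $\E|\xi_Q|\la\inf_Qe$. Clipping is $1$-Lipschitz, so \eqref{eq:g2} yields
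\[
\E|F_a(U)-F_a(W)|\la2^{-b}H_a\qquad\text{whenever }U,W\text{ share a class of }\mathcal G_{a,b}.
\]
Applied with $b-1$, this gives $\E|\xi_Q|\la H_a/2^b$ for $b\geq1$. For $b=0$, the same bound follows from the clipping. This proves (ii).

The families with indices $(a,b)$ together partition $\X_a$. Hence the double sum in \eqref{eq:decomp} equals $\sum_aF_{a,2L}\mathbf 1_{\X_a}$. Put
\[
\zeta=\Psi+\sum_a\sum_U|F_a(U)-F_{a,2L}(U)|.
\]
Then $\E\zeta\la\Psi+N4^{-L}H_{a_*}\la\Psi$, and \eqref{eq:decomp} follows from \eqref{eq:tel}.\qed

\subsection{Proof of Proposition~\ref{prop:finite}}
It suffices to treat one family, with both errors at most $1/4$, using two batches of size $n_0$ with $n/n_0\la1$. We then take a majority vote over $O(\log(2J))$ repetitions for each family. All batches are disjoint, so the combined test is $\epsilon$-DP.

Let the family have $k$ sets and largest mass $m$. Let $X_Q,Y_Q$ be the counts in the two batches, each centered by $n_0\mu(Q)$. Put $z=n_0h$, $\Lambda=n_0m$ and $b=C(1+\sqrt\Lambda)\log n$. Since $n_0P(Q)\leq\Lambda+|z_Q|$, Bernstein's inequality shows that, with probability at least $0.99$,
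\begin{equation}\label{eq:bern}
|X_Q-z_Q|\vee|Y_Q-z_Q|\leq b+|z_Q|/2\qquad\text{for all }Q.
\end{equation}
Consider the statistics
\[
\Sigma_1=\sum_Q(|X_Q|-b)_+,\quad\Sigma_2=\sum_Q\mathrm{clip}_{13b}(X_Q)\,\mathrm{clip}_{13b}(Y_Q),\quad\Sigma_3=\sum_Q\big(X_Q+n_0\mu(Q)\big).
\]
Their sensitivities are at most $2$, $26b$ and $1$. Add to each a Laplace variable whose scale is $3/\epsilon$ times that bound; the release is then $\epsilon$-DP. Reject if some noisy $\Sigma_i$ exceeds $C_1\theta_i$, where
\[
\theta_1=1/\epsilon,\qquad\theta_2=\Lambda\sqrt k+b/\epsilon,\qquad\theta_3=k\Lambda+1/\epsilon.
\]

Let $I=\{Q:|z_Q|\leq8b\}$ and $y=\|z_I\|_2$. The covariance matrix of $X$ is at most $\mathrm{diag}(\Lambda+|z_Q|)$ in the semidefinite order. So $\sum_IX_QY_Q$ has mean $y^2$ and variance at most
\begin{equation}\label{eq:var}
\sum_I(\Lambda+|z_Q|)^2+2\sum_I(\Lambda+|z_Q|)z_Q^2\lesssim k\Lambda^2+(1+\Lambda)y^2+y^3.
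\end{equation}
Under the null and on \eqref{eq:bern}, $\Sigma_1=0$ and no clipping occurs. By \eqref{eq:var}, Chebyshev's inequality and $\E\Sigma_3\leq k\Lambda$, the Type I error is at most $1/4$ for large $C_1$.

Now let $P$ be arbitrary, and assume \eqref{eq:bern}. No clipping occurs on $I$. Off $I$, the variables $X_Q,Y_Q$ have the same sign, and $|X_Q|-b\geq|z_Q|/4$. Hence $\Sigma_1\geq\|z_{I^c}\|_1/4$ and $\Sigma_2\geq\sum_IX_QY_Q$. Also, $\Sigma_3$ is binomial with mean at least $\|z\|_1-k\Lambda$. By Chebyshev's inequality, for a large constant $C_2$ the test rejects with probability at least $3/4$ unless
\[
\|z_{I^c}\|_1\leq C_2\theta_1,\qquad y^2\leq C_2\theta_2,\qquad\|z\|_1\leq C_2\theta_3.
\]
These inequalities give \eqref{eq:bal} with $h'=z_I/n_0$, $h''=z_{I^c}/n_0$ and $K\la1$.\qed

\subsection{Proof of Corollary~\ref{cor:cube}}\label{app:cube}
Put $\gamma=p-1-p/d$.

\paragraph{1. Upper bound.} Let $\nu,\nu'$ have equal masses and densities at least $1/(2C_0)$. The Benamou--Brenier formula \cite[Chapter 5]{San}, applied to the linear interpolation, gives the standard bound
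\[
W_p(\nu,\nu')\lesssim\sup\Big\{\int g\,d(\nu-\nu'):\|\nabla g\|_{L^{p'}}\leq1\Big\},\qquad1/p+1/p'=1.
\]
For $p=1$ this is Kantorovich duality. Let $E_l$ denote averaging over dyadic cubes of side $2^{-l}$. For such $g$, the Poincar\'e inequality gives $\|E_lg-E_{l-1}g\|_{L^{p'}}\lesssim2^{-l}$. Suppose that $\nu-\nu'=t(\eta-\eta')$, where $\eta,\eta'\leq\mu/m$ are probability measures with $E_{l_0}\eta=E_{l_0}\eta'$. Then
\begin{equation}\label{eq:sob}
W_p(\nu,\nu')\lesssim t\sum_{l>l_0}2^{-l}\|E_l(\eta-\eta')\|_{L^p}\lesssim t\sum_{l>l_0}2^{-l}\big(2^{ld}\wedge m^{-1}\big)^{1-1/p}.
\end{equation}

Clearly $\Pb\asymp n^{-2p/d}$. To bound $\Po$, we may assume that $\tau\leq1/2$. Spread the atom over a ball of mass $\tau$, at cost $\lesssim\tau^{1+p/d}$, and apply \eqref{eq:sob} with $t=m=\tau$ and $l_0=0$. This gives $\Po\la\tau^p\vee\tau^{1+p/d}$.

For $\Ps$, take disjoint closed sets $A_1,\ldots,A_k$ of mass at least $m$. If $km\leq n^{-p}$, they contribute $\lesssim n^{-p}$, because $R\lesssim t\leq m$. Otherwise, put $\eta_i=\mu(\cdot\mid A_i)$ and let $l_0$ be maximal with $2^{l_0d}<k$. For each cube $Q$ of side $2^{-l_0}$, at most one $i$ has $\eta_i(Q)>\sum_{l\neq i}\eta_l(Q)$. Hence some $i$ has this property for no cube. Scaling down $\sum_{l\neq i}\eta_l$ on each cube gives $\eta'\in\mathcal P(A_{-i})$ with $\eta'\leq\mu/m$ and $E_{l_0}\eta'=E_{l_0}\eta_i$. By \eqref{eq:sob},
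\[
S(k,m,t)\la t^p(k^\gamma\vee m^{-\gamma}).
\]
The function $t(k,j,m)$ is nondecreasing in $k$ and $m$. It therefore suffices to bound $(jt^pk^\gamma)^{1/p}$ when $m=1/k$, for real $k\geq1$ and $j\leq k$.

Put $q=p\vee2$ and $t_0=k^{-1}\wedge(kn)^{-1/2}$. Maximizing over $j$ gives at most
\[
\Gamma(k)=k^{1-1/d}\,t_0\Big(1\wedge\frac{V(k,1/k)}{kt_0^2}\Big)^{1/q}\asymp
\begin{cases}
k^{\frac12-\frac1d}n^{-\frac12}\big(1\wedge\frac{1+\tau\sqrt n}{\sqrt k}\big)^{1/q},&k\leq n,\\[4pt]
k^{-\frac1d}\big(1\wedge\big(\frac{\sqrt k}n+\frac k{n^2\epsilon}\big)\big)^{1/q},&k\geq n.
\end{cases}
\]
Between the points $1$, $1\vee n\tau^2$, $n$ and $n^2\epsilon$, this is comparable to a sum of powers of $k$, and beyond them it decreases. Checking these points gives
\[
\sup_k\Gamma(k)\lesssim n^{-1/2}+\tau+n^{-1/d}(n^{-1/2}+\tau)^{1/q}+(n^2\epsilon)^{-1/d}.
\]
For $p\geq2$, this is $\lesssim w_{n,\epsilon}$ because $\tau\geq1/n$. For $p<2$, the same conclusion follows from $n^{-1/d-1/4}\leq n^{-1/2}\vee n^{-2/d}$ and $n^{-1/d}\tau^{1/2}\leq n^{-1/2}\vee(n^2\epsilon)^{-1/d}$.

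\paragraph{2. Lower bound.} For $k\geq2$, choose $k$ disjoint cubes of side $\asymp k^{-1/d}$ and mass at least $m\asymp1/k$. We can arrange that each has a collar of width $\asymp k^{-1/d}$ that has mass at most $m/2$ and misses the other cubes. By \eqref{eq:collar} and Lemma~\ref{lem:scale}(i), $S(k,m,t)\gtrsim t^pk^\gamma$ for $t\leq m$. The choices
\[
(k,j)=(2,1),\qquad(n,\lceil\sqrt n\rceil),\qquad(\lceil n^2\epsilon\rceil,\lceil n^2\epsilon\rceil)
\]
give the first three terms of $w_{n,\epsilon}$. Finally, $\Po\gtrsim\tau^p$ by Lemma~\ref{lem:scale}(ii). Also $\Po\gtrsim\tau^{1+p/d}$, because half of the atom must leave a ball of mass $\tau/2$. Theorem~\ref{thm:main} completes the proof.\qed

\end{document}
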